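\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bf}{\rm}
\newcommand{\maxsat}{\textsc{Max-SAT}\xspace}
\newcommand{\numsat}{\textsc{\#SAT}\xspace}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\OO}{\mathcal O}
\newcommand{\lab}{\mathit{lab}}

\begin{document}

\title{Simpler algorithms for satisfiability problems\\
for formulas of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ganian, Hlin\v{e}n\'y and Obdr\v{z}\'alek proved that \numsat and \maxsat can
be solved in time $\OO(t^3\cdot2^{3t(t+1)/2}\cdot|\phi|)$ on a decomposed CNF
formula $\phi$ of rank-width~$t$. We give a short proof of this theorem that
does without the ``expectation'' technique of the earlier algorithms.
Inclusion--exclusion encodes each partial solution as a vector indexed by the
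subspaces of $\GF^t$, so that joining two partial solutions is a bilinear
operation. Adding up the vectors solves \numsat, and keeping a cheapest basis
of them solves \maxsat. The leading term of the exponent drops to $t^2/2$ and
$t^2$, respectively.

\medskip\keywordname\
propositional model counting; satisfiability; rank-width;
inclusion--exclusion; parameterized complexity.
\end{abstract}

\section{Introduction}

Given a formula $\phi$ in conjunctive normal form (CNF), the \numsat problem
asks how many assignments satisfy $\phi$, and the \maxsat problem asks how many
of its clauses can be satisfied at once. Both problems are hard in general. They
become \emph{fixed-parameter tractable (FPT)} when parameterized by a suitable
width of the graph that records which variables occur in which clauses.

Fischer, Makowsky and Ravve \cite{FMR08} gave such algorithms for \numsat with
respect to tree-width and signed clique-width. Ganian, Hlin\v{e}n\'y and
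Obdr\v{z}\'alek \cite{GHO} then treated both problems with respect to signed
\emph{rank-width} (Definition~\ref{def:rw}), which can be exponentially smaller
than clique-width. Their algorithms use the technique of \emph{expectation}
\cite{BTV10,GH10}. A table entry records what a partial assignment provides to
the rest of the formula, together with a guess of what the rest will provide in
return. In \cite{GHO} an entry is indexed by four subspaces, and six equations
among twelve subspaces keep the guesses consistent. S{\ae}ther, Telle and
Vatshelle \cite{STV15} later gave a streamlined form of this method for the more
general ps-width. Their tables still carry the guess, and their runtime is at
least quadratic in the size of the formula.

In this paper we prove the theorem of \cite{GHO} without any guessing.

\begin{theorem}\label{thm:main}
Both \numsat and \maxsat have FPT algorithms which, on a CNF formula $\phi$ of
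rank-width at most $t$ (where $t\ge1$), run in time
$$\OO\big(t^3\cdot2^{3t(t+1)/2}\cdot|\phi|\big)$$
once a parse tree has been computed. More precisely, the time is
$\OO(t^3\cdot2^{t^2/2+2t}\cdot|\phi|)$ for \numsat and
$\OO(2^{t^2+4t}\cdot|\phi|)$ for \maxsat.
\end{theorem}

The precise bounds are Theorems~\ref{thm:nsat} and~\ref{thm:maxsat}. They imply
the displayed one because $t^2+4t\le3t(t+1)/2+3$ for every integer~$t$. As in
\cite{GHO}, the parse tree comes from a separate FPT preprocessing step
(Theorem~\ref{thm:parse}), and an arithmetic operation counts as one step. Also
as there, the \numsat algorithm needs integers with linearly many bits in the
number of variables, and the \maxsat algorithm needs only counters bounded by
the number of clauses.

\medskip

Our proof combines three known ideas. The first is inclusion--exclusion over the
clauses, which goes back to Iwama \cite{Iwa89}. Laakkonen, Meichanetzidis and
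van de Wetering \cite{LMW22} reduce \numsat to a signed version of
\textsc{\#2SAT} with one new variable per clause. Closest in spirit to our paper,
Bannach, Demaine, Gomez and Hecher \cite{BDGH25} use a reduction to a difference
of two \textsc{\#2SAT} counts to simplify an algorithm of Slivovsky and Szeider
\cite{SS20} for incidence tree-width. The second idea is that an independent set
on one side of a cut is adequately described by a single subspace
\cite{BTV10,GH10}. The third is the pruning of partial solutions to a
minimum-weight basis, due to Bodlaender, Cygan, Kratsch and Nederlof
\cite{BCKN15}; Bergougnoux and Kant\'e \cite{BK21} applied it to connectivity
constraints on rank-decompositions. Our contribution is to observe that the first
two ideas make satisfaction a multilinear form of small dimension
(Lemma~\ref{lem:key}), from which both algorithms follow directly.

Section~\ref{sec:rw} recalls rank-width and the standard preprocessing.
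Section~\ref{sec:nsat} proves the key lemma and solves \numsat, and
Section~\ref{sec:maxsat} solves \maxsat. These two sections rely on no outside
results.

\section{Overview of rank-width for formulas}
\label{sec:rw}

Nothing in this section is new, except that we merge the two signs into one
graph. A reader who knows labeling parse trees needs only
Definition~\ref{def:parse} and the paragraph before it.

\subsection{Rank-width of CNF formulas}

For a graph $G$ with adjacency matrix $A$ and a set $Z\subseteq V(G)$, the
\emph{cut-rank} $\rho_G(Z)$ is the rank over $\GF$ of the submatrix
$A[Z,V(G)\setminus Z]$ \cite{OS06}. Let $W$ be the set of variables of $\phi$
and $C$ its set of clauses, so that $|W|+|C|=\OO(|\phi|)$. The graphs $F^+$ and
$F^-$ have vertex set $W\cup C$. A variable $w$ is adjacent to a clause $c$ in
$F^+$ if $c$ contains $w$, and in $F^-$ if $c$ contains~$\neg w$. We write
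$\rho^\pm=\rho_{F^+}+\rho_{F^-}$.

\begin{definition}[Rank-width of a formula \cite{GHO}]\rm\label{def:rw}
A \emph{decomposition} of $\phi$ is a rooted binary tree with leaf set $W\cup C$.
Its \emph{width} is the maximum of $\rho^\pm(Z_z)$ over the nodes $z$, where
$Z_z$ is the set of leaves below~$z$. The \emph{rank-width} of $\phi$ is the
least width of a decomposition.
\end{definition}

This agrees with the usual definition by unrooted subcubic trees, since placing
a root on an edge does not change the cuts.

\subsection{Labeling parse trees}

The \emph{literal graph} $H$ of $\phi$ has the literals $w,\neg w$ ($w\in W$) and
the clauses as its vertices. Its edges join each clause to the literals it
contains. For a node $z$ of a decomposition, let $V_z\subseteq V(H)$ consist of
the clauses below $z$ and both literals of each variable below~$z$. Labels are
row vectors, and all matrices are over~$\GF$.

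\begin{definition}[cf.\ \cite{CK07,GH10}]\rm\label{def:parse}
A \emph{$t$-labeling parse tree} of $\phi$ is a decomposition equipped with
\begin{itemize}
\item a label $\lab_s(u)\in\GF^t$ for each leaf $s$ and each $u\in V_s$,
\item a $t\times t$ matrix $R_x$ for each non-root node $x$, and
\item a $t\times t$ matrix $Q_z$ for each internal node $z$.
\end{itemize}
Labels are passed from a son $x$ to its father $z$ by
$\lab_z(u)=\lab_x(u)R_x$ for $u\in V_x$. Whenever $z$ has left son $x$ and right
son $y$, we require for all $u\in V_x$ and $v\in V_y$ that
\begin{equation}\label{eq:edge}
uv\in E(H)\iff \lab_x(u)\,Q_z\,\lab_y(v)^T=1 .
\end{equation}
\end{definition}

\begin{theorem}[after \cite{HO08,CK07}]\label{thm:parse}
There is an FPT algorithm, cubic in $|\phi|$ for fixed $t\ge1$, which either
constructs a $t$-labeling parse tree of $\phi$ or confirms that the rank-width of
$\phi$ exceeds~$t$.
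\end{theorem}

\begin{proof}
Hlin\v{e}n\'y and Oum \cite{HO08} give an FPT algorithm, cubic for fixed $k$,
which finds a branch-decomposition of width at most $k$ of a represented binary
matroid with a partitioned ground set, or reports that there is none. Following
\cite{GHO}, let $A_0$ be the adjacency matrix of the disjoint union of $F^+$
and~$F^-$. Take the matroid of $(I\,|\,A_0)$, with one part for the four columns
of each element of $W\cup C$. The parts of a set $Z$ have rank
$2|Z|+\rho^\pm(Z)$, so the cut given by $Z$ has width $2\rho^\pm(Z)+1$. With
$k=2t+1$ we thus find a decomposition of width at most $t$, if one exists.

The edges of $H$ split into a copy of $F^+$ and a copy of $F^-$. Since rank is
subadditive, $\rho_H(V_z)\le\rho^\pm(Z_z)\le t$ for every node~$z$.

The rest is the construction of Courcelle and Kant\'e \cite{CK07}. Let $A$ be the
adjacency matrix of $H$, and let $O_z=V(H)\setminus V_z$. Choose a list $B_z$ of
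$t$ vertices of $V_z$, with repetitions allowed, whose rows span the row space of
$A[V_z,O_z]$. Choose the labels at each leaf $z$ so that
\begin{equation}\label{eq:rows}
A[u,O_z]=\lab_z(u)\,A[B_z,O_z]\qquad\mbox{for all }u\in V_z .
\end{equation}
For a son $x$ of $z$, choose $R_x$ with $A[B_x,O_z]=R_x\,A[B_z,O_z]$. Then
\eqref{eq:rows} holds at all nodes by induction. Finally put $Q_z=A[B_x,B_y]$.
Applying \eqref{eq:rows} at $x$ and then at $y$ gives
$A[u,v]=\lab_x(u)A[B_x,v]=\lab_x(u)Q_z\lab_y(v)^T$, which is~\eqref{eq:edge}.
All these choices are made by Gaussian elimination on matrices of rank at
most~$t$.
\qed\end{proof}

\section{Algorithm for model counting \numsat}
\label{sec:nsat}

\begin{theorem}\label{thm:nsat}
Given a CNF formula $\phi$ with a $t$-labeling parse tree, the number of
satisfying assignments of $\phi$ can be computed in time
$\OO(t^3\cdot2^{t^2/2+2t}\cdot|\phi|)$.
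\end{theorem}

\subsection{Informal notes}

To say that a clause is satisfied is to say that some edge of $H$ joins it to a
true literal. That edge may appear anywhere higher up in the tree, which is why
earlier algorithms guess the future. To say that a clause is \emph{falsified} is
to say that there is no such edge. This can be checked at each node separately,
and all that the check needs is the span of the labels involved. We therefore
write ``satisfied'' as ``unconstrained minus falsified'' and multiply out.

\subsection{A product of subspaces}

Let $\mathcal M$ be the set of formal integer combinations of symbols $[U]$, one
for each subspace $U$ of $\GF^t$. Let $\sigma(a)$ be the sum of the coefficients
of $a\in\mathcal M$. For an internal node $z$ with left son $x$ and right son
$y$, define
$$
[U]*_z[U']=\begin{cases}
[\,UR_x+U'R_y\,]&\mbox{if $p\,Q_z\,q^T=0$ for all $p\in U$ and $q\in U'$,}\\
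0&\mbox{otherwise,}
\end{cases}
$$
and extend $*_z$ bilinearly to~$\mathcal M$. To \emph{evaluate} the tree on
elements $a_s\in\mathcal M$ placed at its leaves means to compute
$a_z=a_x*_za_y$ from the leaves up to the root~$r$. The number $\sigma(a_r)$ is
linear in each~$a_s$.

We write $[0]$ for the symbol of the zero subspace, which is a nonzero element
of~$\mathcal M$. For a literal or clause $u$, we write $[u]$ for the symbol of
the span of its label at its own leaf.

\begin{lemma}\label{lem:key}
Let $\nu$ be an assignment and let $C_0\subseteq C$. Evaluate the tree on
$$
a_w=\begin{cases}[w]&\mbox{if }\nu(w)=1,\\ [\neg w]&\mbox{if }\nu(w)=0,\end{cases}
\qquad
a_c=\begin{cases}[0]&\mbox{if }c\in C_0,\\ [0]-[c]&\mbox{if }c\in C\setminus C_0.\end{cases}
$$
Then $\sigma(a_r)=1$ if $\nu$ satisfies every clause of $C\setminus C_0$, and
$\sigma(a_r)=0$ otherwise.
\end{lemma}

\begin{proof}
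First take any $X\subseteq V(H)$, and let $U_z$ be the span of
$\lab_z(X\cap V_z)$. Evaluate the tree on the symbols $[U_s]$. We claim that a
node $z$ receives $[U_z]$ if $X\cap V_z$ is independent in $H$, and $0$
otherwise. This is clear at the leaves. At an internal node we have
$U_z=U_xR_x+U_yR_y$. Moreover, by \eqref{eq:edge} and bilinearity, no edge joins
$X\cap V_x$ to $X\cap V_y$ exactly when $p\,Q_z\,q^T=0$ for all $p\in U_x$ and
$q\in U_y$. The claim follows by induction.

Now let $L$ be the set of true literals under $\nu$, and $N$ the set of falsified
clauses. Expand $\sigma(a_r)$ by linearity at the leaves in $C\setminus C_0$.
There is one term for each set $D\subseteq C\setminus C_0$ of leaves at which
$-[c]$ is chosen. By the claim, this term is $(-1)^{|D|}$ if $L\cup D$ is
independent, and $0$ otherwise. But $L\cup D$ is independent if and only if
$D\subseteq N$. Hence
$$\sigma(a_r)=\sum_{D\subseteq N\setminus C_0}(-1)^{|D|},$$
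which is $1$ if $N\setminus C_0$ is empty and $0$ otherwise.
\qed\end{proof}

\subsection{The dynamic programming algorithm}

\begin{algorithm}[Theorem~\ref{thm:nsat}]\label{alg:nsat}
The input is $\phi$ with a $t$-labeling parse tree.
\begin{enumerate}[1.]
\item Put $a_w=[w]+[\neg w]$ at each variable $w$, and $a_c=[0]-[c]$ at each
clause~$c$.
\item Evaluate the tree and output $\sigma(a_r)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Algorithm~\ref{alg:nsat}\,/\,Theorem~\ref{thm:nsat}]
Expand the output by linearity at the variable leaves. There is one term for each
assignment. By Lemma~\ref{lem:key} with $C_0=\emptyset$, this term is $1$ if the
assignment satisfies $\phi$ and $0$ otherwise. The output lies between $0$ and
$2^{|W|}$, so all coefficients may be kept modulo $2^{|W|+1}$.

For the runtime, represent a $k$-dimensional subspace by its reduced echelon
basis. This basis is determined by the set of pivot columns and by the
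$k(t-k)\le t^2/4$ entries in the other columns. These bits serve as an array
index, so an element of $\mathcal M$ is an array of length
$$K=2^{\,t+\lfloor t^2/4\rfloor}.$$
A product of two symbols takes time $\OO(t^3)$ by Gaussian elimination. Hence
each of the $\OO(|\phi|)$ nodes takes time $\OO(t^3K^2)$.
\qed\end{proof}

\section{Algorithm for \maxsat}
\label{sec:maxsat}

\begin{theorem}\label{thm:maxsat}
Given a CNF formula $\phi$ with a $t$-labeling parse tree, the maximum number of
simultaneously satisfiable clauses of $\phi$ can be computed in time
$\OO(2^{t^2+4t}\cdot|\phi|)$.
\end{theorem}

We use the same product, with coefficients taken modulo~$2$. Then $\mathcal M$
becomes a vector space of dimension at most $K$, and Lemma~\ref{lem:key} remains
valid. Each node keeps a list of pairs $(a,i)$, where $a\in\mathcal M$ is a
vector and the \emph{cost} $i$ counts the clauses that have been given up.

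\begin{algorithm}[Theorem~\ref{thm:maxsat}]\label{alg:maxsat}
The input is $\phi$ with a $t$-labeling parse tree.
\begin{enumerate}[1.]
\item At a variable $w$, list $([w],0)$ and $([\neg w],0)$. At a clause $c$, list
$([0]-[c],0)$ and $([0],1)$.
\item At an internal node $z$ with sons $x,y$, form the candidates
$(a*_zb,\;i+j)$ for all $(a,i)$ listed at $x$ and $(b,j)$ listed at~$y$. Scan
them in order of nondecreasing cost. List a candidate at $z$ unless its vector is
in the span of the vectors already listed there.
\item Output $|C|-m$, where $m$ is the least cost of a pair $(a,m)$ listed at the
root with $\sigma(a)=1$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Algorithm~\ref{alg:maxsat}\,/\,Theorem~\ref{thm:maxsat}]
A \emph{selection} at $z$ picks one of the two pairs at each leaf below~$z$. Its
cost is the sum of the picked costs, and its \emph{value} is the vector obtained
at $z$ by evaluating the picked vectors. The selections at the root are exactly
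the pairs $(\nu,C_0)$ of Lemma~\ref{lem:key}, with cost~$|C_0|$. So the least
number of clauses falsified by an assignment is the least cost of a selection at
the root whose value $a$ has $\sigma(a)=1$.

By construction, every listed pair is the value and cost of some selection.
Conversely, we claim that
\begin{quote}
the value of a selection of cost $k$ at $z$ is a sum of vectors listed at $z$
with costs at most~$k$.
\end{quote}
This is trivial at the leaves. At an internal node, the selection consists of
selections at $x$ and $y$ with costs $i+j=k$. By induction their values are sums
of listed vectors of costs at most $i$ and at most $j$, respectively. By
bilinearity the value at $z$ is a sum of candidates of cost at most~$k$. The scan
ensures that every candidate is a sum of listed vectors of no greater cost, which
proves the claim. Finally, if $\sigma$ equals $1$ on a sum, then it equals $1$ on
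one of the summands. Hence the minimum above is attained by a pair listed at the
root, and the output is correct.

The vectors listed at an internal node are linearly independent, so every list
has at most $K$ pairs. At each node we tabulate $*_z$ on the symbols in time
$\OO(t^3K^2)$ and sort at most $K^2$ candidates. Each candidate takes time
$\OO(K^2)$ to compute, and time $\OO(K^2)$ to test against an echelon basis of
the vectors already listed. As $t^3\le K^2$, a node takes time $\OO(K^4)$, and
$K^4\le2^{t^2+4t}$.
\qed\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Both parts of the theorem of Ganian, Hlin\v{e}n\'y and Obdr\v{z}\'alek follow
from one lemma about one bilinear product. A table is indexed by one subspace
instead of four, and information flows only from the leaves to the root. There
are no guesses to reconcile, and so no argument against double counting is
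needed. Our time bounds are also below the published one, partly because the two
signs share one label space.

We close with a remark that is not needed for Theorem~\ref{thm:main}. The
algorithms of \cite{GHO} read separate parse trees of $F^+$ and $F^-$, with $t^+$
and $t^-$ labels, on a common underlying tree. Their runtime is also stated for
$t=\max(t^+,t^-)$, which may be as small as half the rank-width.
Algorithm~\ref{alg:nsat} handles this input too. Let $H$ be the disjoint union of
$F^+$, on the positive literals, and $F^-$, on the negative ones. Combine the two
parse trees by block-diagonal matrices, and let $[c]$ be the symbol of the span
of the labels of both copies of~$c$. The proof of Lemma~\ref{lem:key} is
unchanged. Only subspaces of the form $U^+\times U^-$ occur, and there are at
most $K^2$ of these. So \numsat takes time
$\OO(t^3\cdot2^{t^2+4t}\cdot|\phi|)$, again within the bound of~\cite{GHO}.

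The same number of arithmetic operations solves \maxsat on this input. Put
$a_c=[0]+(\beta-1)[c]$ with $\beta=2^{|W|+1}$, and compute over the integers. The
expansion in Lemma~\ref{lem:key} then gives each assignment the weight
$\sum_{D\subseteq N}(\beta-1)^{|D|}=\beta^{|N|}$. The position of the lowest
nonzero base-$\beta$ digit of the output is therefore the least number of
falsified clauses. This variant uses integers of $\OO(|W|\cdot|C|)$ bits.
Algorithm~\ref{alg:maxsat} avoids long integers, but in terms of $\max(t^+,t^-)$
the leading term of its exponent would be~$2t^2$.

\end{document}
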